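\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}
\title[Sums of squares under a one-sided condition]{Sums of squares of scalar functions: a one-sided condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Korobenko and Sawyer proved that a nonnegative $C^{4,2\delta}$ function on $\R^n$ whose second and fourth derivatives are dominated by suitable powers of the function is a finite sum of squares of $C^{2,\delta'}$ functions, where $\delta'$ decays exponentially with $n$. We give a short proof of a stronger theorem. The single one-sided inequality $\partial_\Theta^4f\le Af^{\delta/(2+\delta)}$ suffices, and one can take $\delta'=\delta$. The reason is that an upper bound on fourth derivatives survives, with the same exponent, when a variable is removed by minimization.

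We also give short proofs that H\"older monotone flat functions are sums of squares of regular functions, and that no weaker monotonicity suffices. In dimensions $n\ge3$ the exact threshold results: $\omega_s$-monotonicity guarantees a decomposition in $C^{2,\beta}$, $0<\beta\le1$, if and only if $s>\beta/(2+\beta)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By a theorem of Fefferman and Phong \cite{FePh}, proved in detail in \cite{Gua,Tat,LeMo}, nonnegative $C^{3,1}$ functions on $\R^n$ are finite sums of squares of $C^{1,1}$ functions. Extra smoothness alone does not improve the conclusion, since for $n\ge4$ some smooth nonnegative functions are not finite sums of squares of $C^2$ functions \cite{BoBrCoPe}. The hypoellipticity theory developed in \cite{KoSa2,KoSa3} nevertheless needs squares of \emph{regular} functions, meaning functions of class $C^{2,\delta}$ for some $\delta>0$. This raises the following question.

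\begin{problem}
Which pointwise conditions on a nonnegative function make it a finite sum of squares of $C^{2,\delta}$ functions?
\end{problem}

On the line, Bony \cite{Bon} showed that smoothness is enough. In higher dimensions the main theorem of Korobenko and Sawyer \cite[Theorem 2.1]{KoSa1}\footnote{Our references to \cite{KoSa1} use the numbering of the arXiv version.} treats nonnegative $f\in C^{4,2\delta}(\R^n)$ satisfying
\begin{equation}\label{two}
|\nabla^4f|\le Cf^{\frac{\delta}{2+\delta}}\quad\text{and}\quad
\sup_{|\Theta|=1}[\partial_\Theta^2f]_+\le Cf^{\eta},\qquad 0<\delta,\eta<\tfrac12 .
\end{equation}
It decomposes $f$ into squares of $C^{2,\delta_{n-1}}$ functions, where
\begin{equation}\label{recursion}
\delta_0=\delta,\qquad \frac{\delta_{k+1}}{2+\delta_{k+1}}=\eta\,\frac{\delta_k}{1+\delta_k}.
\end{equation}
In the plane they avoid both the second inequality and the loss of exponent by appealing to Bony's theorem. MacDonald \cite{Mac1,Mac2} has carried the method over to other H\"older classes, and has extended the planar result to all $C^{k,\alpha}(\R^2)$ with $k\ge4$ \cite[Theorem 3]{Mac2}.

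These proofs, and ours, follow the plan of Fefferman and Phong. One localizes to balls on which either $f$ or one of its second derivatives is large. In the first case one takes a square root. In the second, one splits off a square and is left with $F(y)=\min_tf(y,t)$, a function of fewer variables. The difficulty is to recover the hypothesis for $F$. In \cite{KoSa1} the fourth derivatives of $F$ are computed and estimated in absolute value. That step uses the second inequality in \eqref{two} and causes the loss \eqref{recursion}.

Our observation is that the absolute value should be discarded. The function $F$ lies below the restriction of $f$ to any line tangent to the graph of the minimizer, and the two agree to third order at the point of tangency. So an \emph{upper} bound on the fourth derivatives of $f$ passes to $F$ without any computation. An upper bound is also all that the localization needs, because $f\ge0$. The second inequality and the recursion both disappear.

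Two smaller changes shorten the rest. We build the control distance from all the derivatives of $f$, so that its slow variation is just Taylor's formula, and a brief compactness argument replaces the inequalities between odd and even derivatives. We also work at unit scale throughout, so no weighted derivative estimates have to be calculated.

The principal application in \cite{KoSa1} is to smooth functions that are \emph{elliptical}, that is, positive off the origin, and \emph{flat}, that is, $O(|x|^M)$ at the origin for every $M$. We recall the monotonicity conditions introduced there. Write $B(R)=B(0,R)$, with $B(\infty)=\R^n$, and $B_x=B(\frac x2,\frac{|x|}2)$. By a \emph{modulus of continuity} we mean a continuous nondecreasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$, $\omega(1)=1$ and $\omega(t)/t$ nonincreasing on $(0,1]$. Concave moduli qualify, and the values for $t>1$ play no role.

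\begin{definition}
A nonnegative function $f$ is \emph{$\omega$-monotone} on $B(R)$ if $f(y)\le C\omega(f(x))$ whenever $x\in B(R)$ and $y\in B_x$. If no ball is named, we mean that this holds for some $R>0$. We call $f$ \emph{H\"older monotone} if it is $\omega_s$-monotone for some $0<s<1$, where $\omega_s(t)=t^s$.
\end{definition}

The results are stated in Section \ref{sec:statements}. Section \ref{sec:derivatives} derives differential inequalities from monotonicity, Section \ref{sec:sos} proves the decomposition theorem, and Section \ref{sec:counter} constructs the counterexample. No result of the papers cited above is used in the proofs. The logical dependence is as follows.
\[
\begin{array}{ccccc}
\fbox{Lemmas \ref{remove}, \ref{nondeg}, \ref{slow}}&\longrightarrow&\fbox{Theorem \ref{local}}&\longrightarrow&\fbox{Theorem \ref{main}, Corollary \ref{KS}}\\[3pt]
&&\downarrow&&\\[3pt]
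\fbox{Lemma \ref{derivative}}&\longrightarrow&\fbox{Theorem \ref{monotone}}&&\\[3pt]
&&\downarrow&&\\[3pt]
\fbox{Theorem \ref{counter}}&\longrightarrow&\fbox{Theorem \ref{sharp}}&&
\end{array}
\]

\section{Statements of the main theorems}\label{sec:statements}

For $q=m+\alpha$, with $m\ge0$ an integer and $0<\alpha\le1$, we write $\cC^q=C^{m,\alpha}$ and
\[
\|u\|_q=\max\bigl\{\sup|u|,\ \sup|\nabla u|,\ \dots,\ \sup|\nabla^mu|,\ [\nabla^mu]_\alpha\bigr\}.
\]
Here $|\nabla^ku|$ is the norm of a multilinear form and $[\,\cdot\,]_\alpha$ is the H\"older seminorm. Thus $\cC^{4+2\delta}=C^{4,2\delta}$ when $\delta\le\frac12$. We put $\partial_v=v\cdot\nabla$.

\begin{theorem}\label{main}
Let $0<\delta\le1$, and let $f\in\cC^{4+2\delta}(\R^n)$ be nonnegative. Suppose that
\begin{equation}\label{one}
\partial_\Theta^4f(x)\le Af(x)^{\frac{\delta}{2+\delta}},\qquad x\in\R^n,\ |\Theta|=1 .
\end{equation}
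Then $f=\sum_{\ell=1}^Ng_\ell^2$ with $g_\ell\in C^{2,\delta}(\R^n)$ and $g_\ell^2\in\cC^{4+2\delta}(\R^n)$. The number $N$ depends only on $n$.
\end{theorem}

Pointwise bounds for the $g_\ell$ are given in Remark \ref{size}. The first inequality in \eqref{two} implies \eqref{one}, and the sequence \eqref{recursion} decreases because $\eta<\frac12$. So we obtain the theorem of Korobenko and Sawyer at once.

\begin{corollary}\label{KS}
A nonnegative $f\in C^{4,2\delta}(\R^n)$ satisfying \eqref{two} is a finite sum of squares of functions in $C^{2,\delta}(\R^n)\subset C^{2,\delta_{n-1}}(\R^n)$.
\end{corollary}

The three sufficient conditions for \eqref{two} that accompany the theorem in \cite{KoSa1} are treated in Corollary \ref{criteria}. For flat functions we have the following pair of results.

\begin{theorem}\label{monotone}
Let $0<\delta\le1$ and $\frac{\delta}{2+\delta}<s<1$. If $f$ is an elliptical flat smooth $\omega_s$-monotone function on $\R^n$, then $f=\sum_{\ell=0}^Ng_\ell^2$, where $g_0$ is smooth and $g_1,\dots,g_N\in C^{2,\delta}(\R^n)$ have compact support.
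\end{theorem}

\begin{theorem}\label{counter}
Let $n\ge3$ and let $\omega$ be a modulus of continuity. There is an elliptical flat smooth function $f$, $\omega$-monotone on all of $\R^n$, with the following property. If $0<\beta\le1$ and $t^{\beta/(2+\beta)}=O(\omega(t))$ as $t\to0$, then $f$ is not a finite sum of squares of $C^{2,\beta}$ functions on any neighbourhood of the origin.
\end{theorem}

Theorem \ref{counter} contains \cite[Theorem 2.5(2)]{KoSa1} and lowers the dimension there from five to three. Part (1) of that theorem requires a correction, which is explained in Remark \ref{correction}.

\section{Derivative estimates for flat functions}\label{sec:derivatives}

The next lemma is the usual interpolation argument. It sharpens \cite[Theorem 3.7]{KoSa1}, where the exponent is $(s')^k$.

\begin{lemma}\label{derivative}
Let $f$ be elliptical, flat, smooth and $\omega_s$-monotone. If $k\ge1$ and $0<s'<s$, then $|\nabla^kf|\le Cf^{s'}$ on each bounded subset of $\R^n$.
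\end{lemma}

\begin{proof}
By ellipticity and continuity it suffices to consider small $x\ne0$. Put $\gamma=(s-s')/k$ and $t=f(x)^\gamma$, and fix an integer $K>k$ with $K\gamma\ge s$. Flatness gives $t\le|x|/2$, so $B_x$ contains a ball $D$ of radius $t$ with $x\in\partial D$. Let $T$ be the Taylor polynomial of $f$ at $x$ of degree $K-1$. On $D$ we have $|T|\le f+Ct^K\le Cf(x)^s$. All norms on the polynomials of degree less than $K$ are equivalent, so after scaling,
\[
t^k|\nabla^kf(x)|=t^k|\nabla^kT(x)|\le C\sup_D|T|\le Cf(x)^s .
\]
Now divide by $t^k=f(x)^{s-s'}$.
\end{proof}

\begin{corollary}\label{criteria}
Let $0<\delta,\eta<\frac12$ and let $f\in C^{4,2\delta}(\R^n)$ be elliptical.
\begin{enumerate}
\item If $f$ is flat, smooth and $\omega_s$-monotone on $\R^n$, with $\max\{\frac{\delta}{2+\delta},\eta\}<s<1$, then \eqref{two} holds.
\item If $f(x)\ge\min\{1,|x|^M\}$ and $\nabla^kf(0)=0$ for $0\le k\le4$, then \eqref{two} holds once $\delta$ and $\eta$ are decreased suitably in terms of $M$.
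\item If $f$ is bounded below by a positive constant, then \eqref{two} holds.
\end{enumerate}
\end{corollary}

\begin{proof}
On any set where $f$ is bounded below, \eqref{two} holds because the derivatives are bounded. This proves (3). In (1), if $|x|\ge1$ then $x/(2|x|)\in B_x$, so $f$ is bounded below outside $B(1)$. Inside $B(1)$ we apply Lemma \ref{derivative}. In (2), on $B(1)$ we have $|\nabla^4f|\le C|x|^{2\delta}\le Cf^{2\delta/M}$ and $|\nabla^2f|\le C|x|^2\le Cf^{2/M}$.
\end{proof}

\begin{remark}
The condition on $s$ in (1) is weaker than the one in \cite{KoSa1}. The finite type condition of \cite{KoSa1} has to be understood as in (2). Indeed, $|x|^4$ violates \eqref{two} at the origin. Also, for even $M>6$, the function $x_1^2x_2^4+|x|^M$ violates \eqref{two} on the $x_2$-axis unless $\frac{\delta}{2+\delta}\le\frac2M$.
\end{remark}

\section{Sums of squares via a one-sided Fefferman--Phong induction}\label{sec:sos}

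Fix $0<\delta\le1$ and set
\[
p=4+2\delta=m+\alpha,\qquad \sigma=\frac{\delta}{2+\delta}=\frac{p-4}{p},
\]
where $m\in\{4,5\}$ and $0<\alpha\le1$. Then $\cC^{p-2}\subset\cC^{p/2}=C^{2,\delta}$. We use freely that, on convex sets and for $q>1$, bounds in $\cC^q$ are preserved by products and compositions, and by reciprocals and square roots of functions bounded below by a positive constant.

\begin{definition}
Let $A\ge1$. A function $f$ is \emph{$A$-admissible} on a ball if, on that ball,
\[
f\ge0,\qquad \|f\|_p\le A,\qquad \partial_v^4f\le A|v|^4f^\sigma\quad\text{for all vectors }v .
\]
\end{definition}

The constants $c,C>0$ below depend only on $n$, $\delta$ and $A$, unless we say otherwise. We call $g$ \emph{controlled} if $\|g\|_{p/2}+\|g^2\|_p\le C$. The idea of keeping track of $g^2$ as well as $g$ comes from \cite{LeMo,KoSa1}.

\subsection{Removing a variable}

The splitting in the following lemma is that of Fefferman and Phong. The new point is that $F$ is again admissible.

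\begin{lemma}\label{remove}
Let $f(y,t)$ be $A$-admissible on $B(1)\subset\R^{n-1}\times\R$. Suppose that on a cylinder $Z=\{|y|<r,\ |t|\le h\}\subset B(1)$ we have
\[
\partial_t^2f\ge2a>0\qquad\text{and}\qquad f(y,0)<ah^2 .
\]
Then $f(y,t)=F(y)+g(y,t)^2$ on $Z$, where $g$ is controlled and $F$ is $C$-admissible on $\{|y|<r\}$. The constants may depend on $a$.
\end{lemma}

\begin{proof}
Let $X(y)$ be the point where the strictly convex function $f(y,\cdot)$ attains its minimum $F(y)\ge0$ on $[-h,h]$. Minimality and $\partial_t^2f\ge2a$ give $f(y,0)\ge F(y)+aX(y)^2$, so $|X(y)|<h$. Hence $X(y)$ is the unique zero of $\partial_tf(y,\cdot)$. By the implicit function theorem and the chain rule,
\[
\nabla X(y)=-\frac{\nabla_y\partial_tf}{\partial_t^2f}\bigl(y,X(y)\bigr),\qquad
\nabla F(y)=(\nabla_yf)\bigl(y,X(y)\bigr).
\]
The quotient is bounded in $\cC^{p-2}(Z)$, so repeated differentiation of the first identity gives $\|X\|_{p-1}\le C$. The second identity then gives $\|F\|_p\le C$. By Taylor's formula,
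\begin{equation}\label{split}
f(y,t)-F(y)=\bigl(t-X(y)\bigr)^2H(y,t),
\end{equation}
where
\[
H(y,t)=\int_0^1(1-u)\,\partial_t^2f\bigl(y,(1-u)X(y)+ut\bigr)\,du .
\]
We have $H\ge a$ and $\|H\|_{p-2}\le C$. Thus $g=(t-X)\sqrt H$ is bounded in $\cC^{p/2}$, and $g^2=f-F$ is bounded in $\cC^p$.

It remains to bound $\partial_v^4F(y)$ from above. Put $z=(y,X(y))$ and $w=(v,\partial_vX(y))$. The line $z+\tau w$ is tangent to the graph of $X$, so along it $t-X=O(\tau^2)$. By \eqref{split},
\[
0\le f(z+\tau w)-F(y+\tau v)=O(\tau^4).
\]
The middle expression is a $C^4$ function of $\tau$, so its fourth derivative at $\tau=0$ is nonnegative. Therefore
\[
\partial_v^4F(y)\le\partial_w^4f(z)\le A|w|^4f(z)^\sigma\le C|v|^4F(y)^\sigma .\qedhere
\]
\end{proof}

\subsection{The control distance}

The first lemma below shows that the one-sided inequality suffices for the dichotomy of Fefferman and Phong.

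\begin{lemma}\label{nondeg}
If $f$ is $A$-admissible on $B(1)$ and $\max_{0\le k\le m}|\nabla^kf(0)|=1$, then either $f(0)\ge c$, or $\partial_\Theta^2f(0)\ge c$ for some unit vector $\Theta$.
\end{lemma}

\begin{proof}
Suppose that no $c>0$ works. The Arzel\`a--Ascoli theorem then produces a nonnegative $C^m$ function $f$ whose Taylor polynomial of degree $m$ at the origin is nonzero, and for which
\[
f(0)=0,\qquad \partial_\Theta^2f(0)\le0,\qquad \partial_\Theta^4f(0)\le Af(0)^\sigma=0\qquad\text{for all }|\Theta|=1.
\]
Since $f\ge0$, the lowest nonzero homogeneous part of this polynomial is nonnegative. As $m\le5$, it has degree $0$, $2$ or $4$. The display excludes all three.
\end{proof}

For $f$ with $\|f\|_p\le1$ on a ball, define
\[
\rho(x)=\max_{0\le k\le m}|\nabla^kf(x)|^{\frac1{p-k}}\le1 .
\]

\begin{lemma}\label{slow}
There is $\varepsilon=\varepsilon(\delta)>0$ such that $\rho(x)$ and $\rho(y)$ differ by a factor of at most $2$ whenever $|x-y|<\varepsilon\max\{\rho(x),\rho(y)\}$.
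\end{lemma}

\begin{proof}
Choose $\varepsilon<\frac12$ with $1+6(2\varepsilon)^\alpha<2^\alpha$. Suppose that $\rho(x)=2\lambda$, $\rho(y)\le\lambda$ and $|x-y|<2\varepsilon\lambda$. Taylor's formula at $y$ gives, for $0\le k\le m$,
\[
|\nabla^kf(x)|\le\sum_{j=0}^{m-k}\lambda^{p-k-j}|x-y|^j+|x-y|^{p-k}
\le\lambda^{p-k}\bigl(1+6(2\varepsilon)^\alpha\bigr)<(2\lambda)^{p-k}.
\]
Thus $\rho(x)<2\lambda$, a contradiction.
\end{proof}

\subsection{A local SOS theorem}

\begin{theorem}\label{local}
Let $1\le R\le\infty$, and let $f$ be $A$-admissible on $B(R+1)\subset\R^n$. Then on $B(R)$ the function $f$ is a sum of $N_n$ squares of controlled functions, where $N_n$ depends only on $n$.
\end{theorem}

\begin{proof}
We use induction on $n$. For $n=0$ the function is a nonnegative constant, and $N_0=1$. Let $n\ge1$. Dividing $f$ by $A$ preserves admissibility, so we may assume $\|f\|_p\le1$. Put $U=\{x\in B(R):\rho(x)>0\}$, and note that $f=0$ on $B(R)\setminus U$.

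\medskip
\textbf{Step 1: decomposition at unit scale.} For $x\in U$ set
\[
f_x(z)=\rho(x)^{-p}f\bigl(x+\rho(x)z\bigr),\qquad z\in B(1).
\]
Then $\max_{k\le m}|\nabla^kf_x(0)|=1$ and $[\nabla^mf_x]_\alpha\le1$, so $\|f_x\|_p\le4$ by Taylor's formula. The one-sided inequality is invariant under this scaling because $\sigma p=p-4$. Hence $f_x$ is $4A$-admissible, and Lemma \ref{nondeg} applies to it with some constant $c$.

Since $\|f_x\|_p\le4$, we can make the following choices independently of $x$. First take $0<h<\frac12$ such that $|\nabla^2f_x-\nabla^2f_x(0)|\le c/2$ on $B(2h)$. Put $a=c/4$ and $b=ah^2/2<c$. Then take $0<r<h$ such that $|f_x-f_x(0)|\le b/2$ on $B(r)$.

\emph{Case I: $f_x(0)\ge b$.} Then $f_x\ge b/2$ on $B(r)$, so $\sqrt{f_x}$ is controlled there.

\emph{Case II: $f_x(0)<b$.} By Lemma \ref{nondeg} we can rotate the coordinates $z=(y,t)$ so that $\partial_t^2f_x(0)\ge c$. On $\{|y|<r,\ |t|\le h\}$ we then have $\partial_t^2f_x\ge2a$ and $f_x(y,0)<3b/2<ah^2$. Lemma \ref{remove} gives $f_x=F+g^2$. The function $F(ry/2)$ is $C$-admissible on $B(2)\subset\R^{n-1}$. By induction, $F$ is a sum of $N_{n-1}$ squares of controlled functions on $\{|y|<r/2\}$.

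In both cases, allowing zero terms,
\begin{equation}\label{unit}
f_x=\sum_{j=0}^{N_{n-1}}g_{x,j}^2\quad\text{on }B(r/2),\qquad\text{with each }g_{x,j}\text{ controlled}.
\end{equation}

\medskip
\textbf{Step 2: a partition of unity.} This is the standard construction for a slowly varying metric; compare \cite[Section 1.4]{Hor}. Let $\kappa=\frac18\min\{r,\varepsilon\}$. Among the balls $B(x,\kappa\rho(x))$, $x\in U$, choose a maximal disjoint family. It is countable; denote its centres by $x_1,x_2,\dots$ and put $\rho_\nu=\rho(x_\nu)$.

For each $x\in U$ the ball $B(x,\kappa\rho(x))$ meets some $B(x_\nu,\kappa\rho_\nu)$. Lemma \ref{slow} gives $\rho(x)\le2\rho_\nu$, so the balls $B(x_\nu,3\kappa\rho_\nu)$ cover $U$.

Let $D_\nu=B(x_\nu,4\kappa\rho_\nu)$. If $D_\mu$ meets $D_\nu$, then $\frac12\le\rho_\mu/\rho_\nu\le2$, again by Lemma \ref{slow}. For these $\mu$ the balls $B(x_\mu,\frac12\kappa\rho_\nu)$ are disjoint and lie in $B(x_\nu,\frac{25}2\kappa\rho_\nu)$. So there are at most $25^n$ such $\mu$, counting $\nu$ itself. Colouring the indices one at a time, we split them into $25^n$ classes, each consisting of pairwise disjoint balls $D_\nu$.

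Fix $\theta\in C_c^\infty(B(4))$ with $\theta=\pi/2$ on $B(3)$, and set
\[
\theta_\nu(x)=\theta\Bigl(\frac{x-x_\nu}{\kappa\rho_\nu}\Bigr),\qquad
\Phi_\nu=\sin\theta_\nu\prod_{\mu<\nu}\cos\theta_\mu .
\]
Then $\Phi_\nu\in C_c^\infty(D_\nu)$. On $D_\nu$ at most $25^n$ factors differ from $1$, and their scales are comparable, so $|\nabla^k\Phi_\nu|\le C_k\rho_\nu^{-k}$. The telescoping identity $\sum_{\nu\le M}\Phi_\nu^2=1-\prod_{\nu\le M}\cos^2\theta_\nu$ shows that $\sum_\nu\Phi_\nu^2=1$ on $U$.

\medskip
\textbf{Step 3: summation.} Define
\[
u_{\nu,j}(x)=\rho_\nu^{p/2}\,\Phi_\nu(x)\,g_{x_\nu,j}\Bigl(\frac{x-x_\nu}{\rho_\nu}\Bigr),
\]
extended by zero outside $D_\nu$. By \eqref{unit}, $\sum_ju_{\nu,j}^2=\Phi_\nu^2f$, and so $\sum_{\nu,j}u_{\nu,j}^2=f$ on $B(R)$. In the variable $z=(x-x_\nu)/\rho_\nu$, the product $\Phi_\nu g_{x_\nu,j}$ is controlled on $\R^n$. The scaling $u\mapsto\rho^qu(\cdot/\rho)$ does not increase $\|u\|_q$ when $\rho\le1$. Hence each $u_{\nu,j}$ is controlled on $\R^n$.

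For each $j$ and each colour class $I$, let $g_{I,j}=\sum_{\nu\in I}u_{\nu,j}$. The supports are disjoint, so $g_{I,j}^2=\sum_{\nu\in I}u_{\nu,j}^2$. At any two points at most two terms contribute to a finite partial sum of either series. The partial sums are therefore bounded in $\cC^{p/2}$ and $\cC^p$ respectively, and by Arzel\`a--Ascoli the same bounds hold for their pointwise limits. Thus $g_{I,j}$ is controlled and $f=\sum_{I,j}g_{I,j}^2$ on $B(R)$. The number of squares is $N_n=25^n(N_{n-1}+1)$.
\end{proof}

\subsection{The global decompositions}

\begin{proof}[Proof of Theorem \ref{main}]
Enlarge $A$ so that $f$ is $A$-admissible on $\R^n$, and apply Theorem \ref{local} with $R=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{monotone}]
Lemma \ref{derivative}, with $k=4$ and $s'=\sigma$, shows that $f$ is admissible on $B(2)$. Theorem \ref{local} gives $f=\sum_{\ell=1}^N\tilde g_\ell^{\,2}$ on $B(1)$. Take $\theta\in C_c^\infty(B(1))$ equal to $\pi/2$ near the origin, and set $g_0=\sqrt f\cos\theta$ and $g_\ell=\tilde g_\ell\sin\theta$.
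\end{proof}

\begin{remark}\label{size}
On $D_\nu$ we have $\rho_\nu\le2\rho(x)$. The partial sums in Step 3, and hence the functions $g_\ell$ of Theorem \ref{main}, therefore satisfy
\[
|\nabla^kg_\ell|\le C\rho^{2+\delta-k}\quad(k\le2),\qquad
|\nabla^k(g_\ell^2)|\le C\rho^{4+2\delta-k}\quad(k\le4).
\]
Moreover, Lemma \ref{nondeg} applied to $f_x$ gives
\[
\rho\le C\max\Bigl\{f^{\frac1{4+2\delta}},\ \sup_{|\Theta|=1}[\partial_\Theta^2f]_+^{\frac1{2+2\delta}}\Bigr\}.
\]
These are the estimates of \cite[Theorem 4.8]{KoSa1}, with $\delta$ in place of $\delta_{n-1}$.
\end{remark}

\begin{remark}
If the hypotheses of Theorem \ref{main} hold only on bounded sets, then $f$ is a sum of $2N$ squares of functions that are locally $C^{2,\delta}$. To see this, take a smooth partition $\sum_{j\ge0}\chi_j^2=1$ with $\chi_j$ supported in $\{j-1<|x|<j+1\}$. Decompose $f$ on $B(j+1)$ by Theorem \ref{local}, multiply the resulting functions by $\chi_j$, and add over even and odd $j$ separately.
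\end{remark}

\section{Counterexamples}\label{sec:counter}

As in \cite{BoBrCoPe,KoSa1}, the obstruction is a nonnegative quartic that is not a sum of squares, and it is detected by rescaling. Those papers use a homogeneous quartic in four variables, with a fifth variable as a parameter. We instead plant small copies of an inhomogeneous quartic along a sequence of points, which makes monotonicity easy to check. That three variables already obstruct decompositions of $C^{4,\alpha}$ functions is shown in \cite{Mac1}.

We use the following variant of a polynomial of Choi and Lam \cite{ChLa}:
\[
P(z)=1+z_1^2z_2^2+z_2^2z_3^2+z_3^2z_1^2-2z_1z_2z_3,\qquad z\in\R^n .
\]
The sum of the first four terms is at least $4|z_1z_2z_3|$, by the inequality of arithmetic and geometric means, so $P\ge\frac12$. Suppose that $P$ were a sum of squares of polynomials of degree at most two, and restrict to $\R^3$. Since $P=1$ on the coordinate axes, each of these polynomials would be constant on the axes. It would then be a combination of $1,z_1z_2,z_2z_3,z_3z_1$, and hence even. But $P$ is not even, so no such representation exists.

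\subsection{Construction of a monotone example}

\begin{proof}[Proof of Theorem \ref{counter}]
Let $\varphi(x)=e^{-1/|x|}$, and for $j\ge1$ put
\[
x_j=\frac{e_1}{j},\qquad d_j=\frac1{8j^2},\qquad a_j=e^{-j}.
\]
The balls $E_j=B(x_j,2d_j)$ are disjoint. On $E_j$ we have $\bigl||x|^{-1}-j\bigr|\le\frac13$, so $a_j/2\le\varphi\le2a_j$ there. Since $\omega(t)\ge t$ on $[0,1]$, we can choose $0<b_j\le a_j$ with $\omega(b_j)=a_j$. Set
\[
r_j=d_j\Bigl(\frac{b_j}{a_j}\Bigr)^{1/4}\le d_j,\qquad
P_j(x)=b_jP\Bigl(\frac{x-x_j}{r_j}\Bigr)\ge\frac{b_j}2 .
\]
The polynomial $z\mapsto P_j(x_j+d_jz)$ has coefficients $O(a_j)$. Hence $|\nabla^kP_j|+|\nabla^k\varphi|\le C_kj^{2k}a_j$ on $E_j$ for every $k\ge0$. Take $\chi\in C_c^\infty(B(2))$ with $0\le\chi\le1$ and $\chi=1$ on $B(1)$, and define
\[
f(x)=\varphi(x)+\sum_{j\ge j_0}\chi\Bigl(\frac{x-x_j}{d_j}\Bigr)\bigl(P_j(x)-\varphi(x)\bigr).
\]
The series converges in every $C^k$, so $f$ is smooth. On $E_j$ the value of $f$ lies between $\varphi$ and $P_j$. Thus $f$ is elliptical, and $f\le C\varphi$, so $f$ is flat. We take $j_0$ so large that $f\le1$.

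On $E_j$ we have $f\ge b_j/2$, and so $\omega(f)\ge\omega(b_j)/2=a_j/2\ge\varphi/4$. Off these balls, $\omega(f)=\omega(\varphi)\ge\varphi$. Consequently, whenever $|y|\le|x|$,
\[
f(y)\le C\varphi(y)\le C\varphi(x)\le4C\omega(f(x)).
\]
In particular $f$ is $\omega$-monotone on $\R^n$.

Now let $\beta$ be as in the theorem, and suppose that $f=|G|^2$ near the origin for some $\R^N$-valued $G\in C^{2,\beta}$. For large $j$, the functions $G_j(z)=b_j^{-1/2}G(x_j+r_jz)$ satisfy $|G_j|^2=P$ on $B(1)$, and
\[
[\nabla^2G_j]_\beta\le Cb_j^{-1/2}r_j^{2+\beta}
=Cd_j^{2+\beta}\Biggl(\frac{b_j^{\beta/(2+\beta)}}{\omega(b_j)}\Biggr)^{\frac{2+\beta}4}\longrightarrow0 .
\]
So if $T_j$ is the quadratic Taylor polynomial of $G_j$ at $0$, then $G_j-T_j\to0$ uniformly on $B(1)$. The $T_j$ are thus bounded on $B(1)$, and a subsequence converges to a polynomial map $T$ of degree at most two with $|T|^2=P$. We have seen that this is impossible.
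\end{proof}

\subsection{The exact threshold}

Theorems \ref{monotone} and \ref{counter} together give the following result. Its first two parts are the dichotomy of \cite{KoSa1}, and its third part is the quantitative form of that dichotomy.

\begin{theorem}\label{sharp}
Consider elliptical flat smooth functions on $\R^n$.
\begin{enumerate}
\item In every dimension, those that are H\"older monotone are finite sums of squares of regular functions.
\item If $n\ge3$ and $\omega(t)/t^s\to\infty$ as $t\to0$ for every $s>0$, then some $\omega$-monotone one is not a finite sum of squares of regular functions.
\item Let $n\ge3$, $0<s<1$ and $0<\beta\le1$. All $\omega_s$-monotone ones are finite sums of squares of $C^{2,\beta}$ functions near the origin if and only if $s>\frac{\beta}{2+\beta}$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), apply Theorem \ref{monotone} with $\delta$ small. In (2), the growth condition of Theorem \ref{counter} holds for every $\beta$. In (3), use Theorem \ref{monotone} if $s>\frac{\beta}{2+\beta}$, and Theorem \ref{counter} with $\omega=\omega_s$ otherwise.
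\end{proof}

\begin{remark}\label{correction}
Two statements in \cite{KoSa1} conflict with our results.

First, \cite[Theorem 2.5(1)]{KoSa1} asserts that $\omega_s$-monotone counterexamples in $C^{2,\beta}$ exist whenever $s<\beta$. For $\beta\le1$, part (3) above shows that the correct range is $s\le\frac{\beta}{2+\beta}$. The example given there satisfies
\[
f(0,t)=t^{4/s'}e^{-4/(s't^2)},\qquad \partial_w^4f(0,t)=24e^{-1/t^2},
\]
where $s<s'<\beta$ and $w$ is the first coordinate. By Lemma \ref{derivative}, it can be $\omega_s$-monotone only if $s\le s'/4$.

Second, it is said before \cite[Theorem 4.7]{KoSa1} that the second inequality in \eqref{two} is indispensable for $n\ge5$. The remark cited there in support concerns only the omission of both inequalities, and Theorem \ref{main} shows that the second can be omitted.
\end{remark}

\end{document}
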